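\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremI}{Theorem I}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\pO}{\partial\Omega}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Boundary concentration without energy bounds]{Boundary concentration without energy bounds\\ for a two-dimensional nonlinear Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the behavior, as $p\to+\infty$, of arbitrary positive solutions of $\Delta u=u$ in a smooth bounded planar domain with $\partial_\nu u=u^p$ on the boundary. No bound on the energy is assumed. In every domain the limit values of $\|u\|_\infty$ fill exactly the interval $[1,\sqrt e]$, and the limit is $\sqrt e$ if and only if the energy tends to zero. In a simply connected domain, a solution with $m$ peaks whose maximum stays away from $1$ has height $\exp(\frac12-\frac{\pi m}{\kappa p})+o(1)$, where $\kappa$ is a capacity of the boundary. The peaks equidistribute when $m\to\infty$, and every ratio $m/p$ in $(0,\kappa/2\pi)$ occurs in the limit.
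\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain of class $C^\infty$, with outer unit normal $\nu$. We study the classical solutions of
\begin{equation}\label{P}
\begin{cases}
\Delta u=u,\quad u>0&\text{in }\Omega,\\
\partial_\nu u=u^p&\text{on }\pO,
\end{cases}
\end{equation}
when the exponent $p$ is large. The energy of a solution is
\[
E(u):=\int_\Omega(|\nabla u|^2+u^2)\,dx=\int_{\pO}u^{p+1}\,ds .
\]

Takahashi \cite{Ta} showed that least energy solutions stay bounded and develop one boundary peak. Castro \cite{C2} proved that their maximum tends to $\sqrt e$ and identified their profile as
\begin{equation}\label{U}
U(z)=\log\frac4{|z+2i|^2},\qquad z\in\overline{\R^2_+},\qquad\text{for which }\int_\R e^{U(t)}dt=2\pi .
\end{equation}
He had also constructed solutions with any fixed number of peaks \cite{C1}. General sequences of solutions $u_n$, with exponents $p_n\to+\infty$, were analyzed by Fourti \cite{F} and by De Marchis, Fourti and Ianni \cite{DFI} under the assumption
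\begin{equation}\label{old}
\sup_n\,p_nE(u_n)<+\infty .
\end{equation}
The sharpest result known to us is \cite[Theorem 1.1]{DFI}, which may be summarized as follows.

\begin{theoremI}
Assume \eqref{old}. Along a subsequence, $u_n$ concentrates at $m\ge1$ distinct points of $\pO$. Near each of them the local maximum tends to $\sqrt e$, the mass of $p_nu_n^{p_n}$ tends to $2\pi\sqrt e$, and the rescaled solution converges to $U$. Moreover $p_nE(u_n)\to2\pi e\,m$.
\end{theoremI}

Assumption \eqref{old} is a real restriction. The solutions of \cite{C1} violate it if $m$ is allowed to grow slowly with $p$. The radial solution in a disc also violates it, and does not concentrate at all. This leaves three questions.
\begin{itemize}
\item What is the weakest assumption under which the constants $\sqrt e$ and $2\pi e$ persist?
\item What do the remaining solutions look like?
\item Which of the possible behaviors actually occur?
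\end{itemize}

We call \emph{peak} of $u$ a local maximum point at which $u>1$. Since $\Delta u>0$ and $\partial_\nu u>0$, the peaks are the local maximum points of $u|_{\pO}$ with value larger than $1$. The function $h\mapsto h(1-2\log h)$ is strictly decreasing for $h\geq1$, and it maps $[1,\sqrt e]$ onto $[0,1]$. We denote its inverse by
\[
\Theta:[0,1]\to[1,\sqrt e],\qquad \Theta(0)=\sqrt e,\quad\Theta(1)=1 .
\]
For $y\in\pO$ we set
\begin{equation}\label{w}
\mu_n(y):=\frac1{p_nu_n(y)^{p_n-1}},\qquad
w_{n,y}(z):=\frac{p_n}{u_n(y)}\Big(u_n\big(\Psi(y+\mu_n(y)z)\big)-u_n(y)\Big),
\end{equation}
where $\Psi$ denotes the normal coordinates of Section \ref{sec:not}.

\begin{theorem}\label{thm:main}
Let $p_n\to+\infty$ and let $u_n$ be any solution of \eqref{P} with $p=p_n$. Then $E(u_n)$ is bounded, and:
\begin{itemize}
\item[$(i)$] $1\le\liminf\|u_n\|_\infty\le\limsup\|u_n\|_\infty\le\sqrt e$, and $\|u_n\|_\infty\to\sqrt e$ if and only if $E(u_n)\to0$.
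\end{itemize}
Along a subsequence the following statements also hold.
\begin{itemize}
\item[$(ii)$] $u_n\wto u_\infty$ in $H^1(\Omega)$ and $u_n^{p_n}ds\wto\partial_\nu u_\infty\,ds$ as measures, where $u_\infty\in C^1(\overline\Omega)$ satisfies
\begin{equation}\label{limit}
\Delta u_\infty=u_\infty,\quad0\le u_\infty\le1\ \text{ in }\Omega,\qquad
\partial_\nu u_\infty\ge0,\quad\partial_\nu u_\infty\,\partial_su_\infty=0\ \text{ on }\pO .
\end{equation}
\item[$(iii)$] On each component $\Gamma$ of $\pO$, either $u_n\to1$ uniformly or $\max_\Gamma u_\infty<1$.
\item[$(iv)$] In the second case, for $n$ large, the set $\mathcal P_n$ of peaks on $\Gamma$ is finite (possibly empty). Their mutual distances are at least $c\,(p_n\int_{\pO}u_n^{p_n})^{-1}$, with $c>0$ independent of $n$. Uniformly for $y\in\mathcal P_n$,
\[
u_n(y)=\Theta(u_\infty(y))+o(1),\qquad w_{n,y}\to U\ \text{ in }C^2_{loc}(\overline{\R^2_+}).
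\]
Finally, for $j=0,1$ and $\psi\in C(\Gamma)$,
\begin{equation}\label{quant}
p_n\int_\Gamma\psi\,u_n^{p_n+j}\,ds=2\pi\sum_{y\in\mathcal P_n}\psi(y)\,u_n(y)^{1+j}+o(1+\#\mathcal P_n).
\end{equation}
\end{itemize}
\end{theorem}

Let $m_n$ be the total number of peaks of $u_n$. The answer to the first question is that \eqref{old} can be weakened by a full factor $p_n$, and no further.

\begin{corollary}\label{cor}
If $E(u_n)\to0$, then all the peaks have height $\sqrt e+o(1)$ and profile $U$, and
\[
p_n\int_{\pO}u_n^{p_n}\,ds=(2\pi\sqrt e+o(1))\,m_n,\qquad p_nE(u_n)=(2\pi e+o(1))\,m_n .
\]
\end{corollary}

Under \eqref{old} the number $m_n$ is bounded and the peaks stay apart, so Theorem I is recovered.

In a simply connected domain the description becomes explicit. Let $\Gamma_0$ be the outer component of $\pO$, and let $\Sigma:=\pO\setminus\Gamma_0$. Define $\varphi$ and $\kappa$ by
\[
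\Delta\varphi=\varphi\text{ in }\Omega,\quad\varphi=1\text{ on }\Gamma_0,\quad\partial_\nu\varphi=0\text{ on }\Sigma,\qquad
\kappa:=\int_{\Gamma_0}\partial_\nu\varphi\,ds=\|\varphi\|_{H^1(\Omega)}^2 .
\]

\begin{theorem}\label{thm:explicit}
Let $u_n$ be as in Theorem \ref{thm:main}, with $\|u_n\|_\infty\to M$. Assume that $\Omega$ is simply connected or, more generally, that
\begin{equation}\label{outer}
\limsup_{n\to\infty}\max_\Sigma u_n<1 .
\end{equation}
\begin{itemize}
\item[$(i)$] $u_n\wto M(1-2\log M)\,\varphi$ in $H^1(\Omega)$, and $E(u_n)\to\kappa M^2(1-2\log M)$. If $M=1$, then $u_n\to\varphi$ uniformly.
\item[$(ii)$] If $M>1$, all the peaks have height $M+o(1)$, and
\[
\|u_n\|_\infty=\exp\Big(\frac12-\frac{\pi m_n}{\kappa p_n}\Big)+o(1),\qquad p_nE(u_n)=(2\pi M^2+o(1))\,m_n .
\]
\item[$(iii)$] If $M>1$ and $m_n\to\infty$, then $\frac1{m_n}\sum_{y\ \mathrm{peak}}\delta_y\wto\frac1\kappa\,\partial_\nu\varphi\,ds$.
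\end{itemize}
\end{theorem}

The whole range allowed by these theorems is attained.

\begin{theorem}\label{thm:exist}
For every $\Omega$ and every $M\in[1,\sqrt e]$ there are solutions $u_p$ of \eqref{P}, defined for all large $p$ and satisfying \eqref{outer}, such that $\|u_p\|_\infty\to M$ as $p\to+\infty$. If $M>1$, then $u_p$ has $\big(\frac\kappa{2\pi}(1-2\log M)+o(1)\big)p$ peaks.
\end{theorem}

Three points are not settled here. We do not classify the solutions of \eqref{limit} when several boundary components carry mass. We do not count peaks when $M=1$. Theorem \ref{thm:exist} prescribes the limit of $m/p$, not the exact integer $m$.

For the planar Lane--Emden problem with Dirichlet condition, the counterpart of Theorem I is due to De Marchis, Grossi, Ianni and Pacella \cite{DGIP} and to Thizy \cite{Th}. See also the recent analysis under a mass bound in \cite{WWWZ}. Kamburov and Sirakov \cite{KS} proved a uniform $L^\infty$ bound for that problem, and showed that the analogue of \eqref{old} is automatic in strictly star-shaped domains. Theorem \ref{thm:exist} shows that \eqref{P} behaves differently in every domain. Solutions with a number of spikes of maximal order are known for the Lin--Ni--Takagi problem \cite{AWZ}, by a reduction method that we do not use.

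The exhaustion procedure of \cite{DFI} terminates because of \eqref{old}, so another tool is needed. In Section \ref{sec:apriori} we write the Pohozaev identity as a Riccati-type equation for the Cauchy transform of $pu^p\,ds$. This is modelled on the loop equations for log-gases \cite{J} and on the quadratic equation for equilibrium measures \cite{DKM}. It gives a mass bound at all scales, and it yields \eqref{limit}, a stationarity condition like the one for Ginzburg--Landau vorticities in \cite{SS}. In Section \ref{sec:refined} the same equation identifies the bubbles and shows that they are isolated. The comparison there between the mass of a cluster and its highest peak is related to the use of the Pohozaev identity in \cite{DFI}. In Section \ref{sec:exist} we prove Theorem \ref{thm:exist} by computing a degree in two ways. One of them goes through the topology of sublevels, as in \cite{M}. The Appendix contains the facts we need on Green functions.

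\section{Notations}\label{sec:not}

Throughout, $p$ is large and $C,c$ are positive constants independent of $p$ and of the solution. We identify $\R^2$ with $\mathbb C$. Solutions are smooth and positive on $\overline\Omega$, and they attain their maximum on $\pO$.

A component $\Gamma$ of $\pO$ of length $L$ is identified with $\R/L\mathbb Z$ through an arclength parametrization $\gamma$ that leaves $\Omega$ on the left. For functions on $\Gamma$, a prime denotes $\partial_s$. We write $d$ for the distance along $\Gamma$, and $I_r(x):=\{y\in\Gamma:d(x,y)\le r\}$. The normal coordinates are $\Psi(s+i\eta):=\gamma(s)+i\eta\gamma'(s)$, for $0\le\eta\le\eta_0$.

Let $G(x,y)$, $y\in\pO$, be the Neumann Green function of $-\Delta+1$, and let $G[\omega]:=\int G(\cdot,y)\,d\omega(y)$. We use two properties, proved in the Appendix:
\begin{itemize}
\item[(G1)] $G(x,y)=\frac1\pi\log\frac1{|x-y|}+H(x,y)$, and $y\mapsto H(\cdot,y)$ is continuous with values in $C^{1,1/2}(\overline\Omega)$;
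\item[(G2)] $G\ge c>0$.
\end{itemize}
By (G1), for a measure $\omega\ge0$ on $\pO$ and $s\in\Gamma$,
\begin{equation}\label{rep}
G[\omega](s)=-\frac1\pi\int_\Gamma\log\Big|\sin\frac{\pi(s-t)}L\Big|\,d\omega(t)+V_\omega(s),\qquad\|V_\omega\|_{C^{1,1/2}(\Gamma)}\le C\omega(\pO).
\end{equation}
Moreover, weak convergence of the measures $\omega$ implies convergence of $V_\omega$ in $C^1$.

Let $k(z):=\frac\pi L\cot\frac{\pi z}L$. The addition formula for the cotangent and the inequality $\sinh a\ge a$ give, for $\Im z>0$,
\begin{gather}
k(s-t)\big(k(z-s)-k(z-t)\big)=k(z-s)k(z-t)+\pi^2/L^2,\label{k1}\\
-\Im k(z)\ge|k'(z)|\,\Im z.\label{k2}
\end{gather}
For $z=x+i\eta$ with $0<\eta\le L/2$, we have $|k(z-t)|\le C(d(x,t)+\eta)^{-1}$, and $|k'(z-t)|$ is comparable to $(d(x,t)+\eta)^{-2}$.

To a solution $u$ and a component $\Gamma$ we associate
\[
\sigma:=pu^p\,ds,\qquad N:=\sigma(\pO),\qquad S(z):=\int_\Gamma k(z-t)\,d\sigma(t).
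\]
Thus $pu=G[\sigma]$. For a sequence of solutions we write $\sigma_n,N_n,S_n$, and we set
\[
\rho_n:=p_n^{-2}.
\]

\section{A priori estimates and the weak limit}\label{sec:apriori}

\subsection{Uniform bounds}
The upper bound for $u$ in the next lemma follows the idea of \cite{KS}.

\begin{lemma}\label{lem:rough}
Every solution satisfies $c^{1/(p-1)}\le\|u\|_\infty\le C$ and $c\le N\le Cp$. In particular $E(u)\le C$.
\end{lemma}

\begin{proof}
Let $A=\int_{\pO}u^p$. By (G2) we have $u\ge cA$. So $A\ge|\pO|(cA)^p$, and $A\le C$.

Let $M=\|u\|_\infty=u(x)$ with $x\in\Gamma$. Then $M\le M^p\int G(x,y)\,dy$, so $M^{p-1}\ge c$ and $\mu:=(pM^{p-1})^{-1}\le C/p$. The second difference with step $t$ of $\log|\sin(\pi\,\cdot/L)|$ has $L^1$ norm at most $C|t|$. Hence \eqref{rep} gives
\[
M-u(x+t)\le2u(x)-u(x+t)-u(x-t)\le CM^p|t| .
\]
On $I_{c\mu}(x)$ we therefore have $u\ge M(1-1/p)$, and so $u^p\ge M^p/4$. It follows that $N\ge cp\mu M^p=cM\geq c$. By (G1) and (G2) it also follows that
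\[
M\ge\int_{I_{c\mu}(x)}G(x,y)u^p(y)\,dy\ge c\,\frac Mp\log(pM^{p-1}).
\]
Thus $\log M\le C$.
\end{proof}

\subsection{A Riccati equation}
Write $V=V_\sigma$. By \eqref{rep},
\[
pu'(s)=-\frac1\pi\,\mathrm{p.v.}\!\int_\Gamma k(s-t)\,d\sigma(t)+V'(s).
\]
Multiply by $X\in C^\infty(\Gamma;\mathbb C)$ and integrate against $\sigma$. Integrating by parts on the left, and using on the right that $k$ is odd, we obtain
\begin{equation}\label{poh}
\frac p{p+1}\int_\Gamma X'u\,d\sigma=\frac1{2\pi}\iint_{\Gamma\times\Gamma}k(s-t)\big(X(s)-X(t)\big)\,d\sigma\,d\sigma-\int_\Gamma XV'\,d\sigma .
\end{equation}
The choice $X(s)=k(z-s)$ and \eqref{k1} give
\begin{equation}\label{ric}
S(z)^2=-\frac{2\pi p}{p+1}\int_\Gamma k'(z-t)\,u\,d\sigma+Q(z),
\end{equation}
where
\[
Q(z):=2\pi\int_\Gamma k(z-t)V'(t)\,d\sigma(t)-\frac{\pi^2}{L^2}\sigma(\Gamma)^2.
\]

\begin{proposition}\label{prop:key}
For $x\in\Gamma$, $r>0$ and $z=x+i\eta$ with $0<\eta\le L/2$,
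\begin{equation}\label{key}
\sigma(I_r(x))\le C(1+Nr),\qquad|S(z)|\le C(\eta^{-1}+N),\qquad|Q(z)|\le CN(\eta^{-1}+N).
\end{equation}
Moreover, for $\eta\le\eta_0$,
\begin{equation}\label{grad}
(\partial_s-i\partial_\eta)(pu\circ\Psi)(z)=-\tfrac1\pi S(z)+O(N).
\end{equation}
\end{proposition}

\begin{proof}
Let $A:=\sup_{x,r}\sigma(I_r(x))/(1+Nr)$, which is finite, and let $B:=\eta^{-1}+N$. A dyadic decomposition gives
\[
\int_\Gamma(d(x,t)+\eta)^{-1/2}\,d\sigma(t)\le CA(\eta^{-1/2}+N)\le CAB .
\]
Write $V'(t)=V'(x)+O(Nd(x,t)^{1/2})$ in the definition of $Q$. This gives
\begin{equation}\label{Qest}
|Q|\le CN|S|+C(1+A)NB .
\end{equation}
By \eqref{k2} and Lemma \ref{lem:rough}, the integral in \eqref{ric} is bounded by $C|\Im S|/\eta$. Hence $|S|^2\le CB|S|+C(1+A)B^2$, that is, $|S|\le C\sqrt{1+A}\,B$. Using \eqref{k2} again,
\[
\sigma(I_\eta(x))\le C\eta^2\int_\Gamma|k'(z-t)|\,d\sigma\le C\eta|S(z)|\le C\sqrt{1+A}\,(1+N\eta).
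\]
So $A\le C\sqrt{1+A}$, and therefore $A\le C$. With \eqref{Qest} this proves \eqref{key}.

For $z=s+i\eta$ and $|s-t|\le L/2$ we have
\[
\Psi(z)-\gamma(t)=\gamma'(s)(z-t)+O(|s-t|^2),\qquad|\Psi(z)-\gamma(t)|\ge c|z-t|.
\]
Also $\partial_s\Psi=\gamma'(s)+O(\eta)$ and $\partial_\eta\Psi=i\gamma'(s)$. Thus $(\partial_s-i\partial_\eta)\log|\Psi(z)-\gamma(t)|=k(z-t)+O(1)$. The function $H$ and the other components of $\pO$ contribute $O(N)$. This proves \eqref{grad}.
\end{proof}

\subsection{The weak limit}

\begin{lemma}\label{lem:stat}
Suppose that $N_n\to\infty$ and $\sigma_n/N_n\wto\omega$. Then $v:=G[\omega]$ belongs to $C^1(\overline\Omega)$, $\omega=\partial_\nu v\,ds$, and $v'\,\partial_\nu v=0$ on $\pO$. The set where $v$ attains its maximum is a union of components of $\pO$, and $\partial_\nu v>0$ on it.
\end{lemma}

\begin{proof}
By \eqref{key}, $\omega=g\,ds$ with $0\le g\le C$. Fix $\Gamma$ and write $V=V_\omega$. Let $\mathcal Hg=\frac1\pi\,\mathrm{p.v.}\int_\Gamma k(\cdot-t)g(t)\,dt$ be the periodic Hilbert transform. Then $v'=-\mathcal Hg+V'$ belongs to $L^q(\Gamma)$ for all $q<\infty$.

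Divide \eqref{poh} by $N_n^2$. The left-hand side tends to zero, and the kernel of the double integral is continuous. We get $\int Xg\,\mathcal Hg=\int XgV'$ for all $X$, which means that $gv'=0$ almost everywhere.

The function $(g+i\mathcal Hg)^2$ is the boundary value of a holomorphic function in the Hardy space. This gives the classical identity $(\mathcal Hg)^2-g^2=2\mathcal H(g\mathcal Hg)+\mathrm{const}$. Since $g\mathcal Hg=gV'$, it becomes
\[
v'(s)^2-g(s)^2=V'(s)^2+\frac2\pi\int_\Gamma k(s-t)\big(V'(t)-V'(s)\big)g(t)\,dt+\mathrm{const}.
\]
The right-hand side is H\"older continuous, because $V'\in C^{0,1/2}$ and $g$ is bounded. As $gv'=0$, the function $g^2$ is its negative part. So $g$ is H\"older continuous. By Schauder theory $v\in C^1(\overline\Omega)$ and $\partial_\nu v=g$.

Since $\Delta v=v>0$, any maximum point $x$ of $v$ lies on $\pO$, and $g(x)>0$ by the Hopf lemma. Then $g>0$ near $x$, so $v'=0$ near $x$. The set of maximum points is therefore open and closed in $\pO$.
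\end{proof}

By Lemma \ref{lem:rough} we may pass to a subsequence such that
\[
u_n^{p_n}ds=\sigma_n/p_n\wto\sigma_\infty,\qquad u_n\wto u_\infty=G[\sigma_\infty]\ \text{ in }H^1(\Omega).
\]
Since $\|u_n\|_{L^{p_n}(\pO)}\le C^{1/p_n}$, we have $u_\infty\le1$. If $\sigma_\infty=0$, then $u_\infty\equiv0$. Otherwise $N_n\to\infty$, $u_\infty\geq c>0$ by (G2), and $u_\infty$ is a multiple of the function $v$ of Lemma \ref{lem:stat}. This proves Theorem \ref{thm:main}$(ii)$.

The difference $u_n-u_\infty$ is produced at very small scales only.

\begin{lemma}\label{lem:split}
Uniformly for $x\in\pO$,
\begin{equation}\label{split}
u_n(x)=u_\infty(x)+\frac1{\pi p_n}\int_0^{\rho_n}\sigma_n(I_r(x))\,\frac{dr}r+o(1).
\end{equation}
In particular, uniformly for $x\in\pO$,
\begin{equation}\label{split2}
-o(1)\le u_n(x)-u_\infty(x)\le C\log^+\Big(\max_{I_{\rho_n}(x)}u_n\Big)+o(1).
\end{equation}
\end{lemma}

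\begin{proof}
Fix $\delta>0$ small. The kernel $G(x,y)-\frac1\pi\log^+(\delta/d(x,y))$ is continuous on $\pO\times\pO$, where $d=\infty$ between different components. Since $\sigma_\infty$ has bounded density, we get, uniformly in $x$,
\[
u_n(x)=u_\infty(x)+O(\delta)+o(1)+\frac1{\pi p_n}\int_0^\delta\sigma_n(I_r(x))\,\frac{dr}r .
\]
By \eqref{key} and $N_n\le Cp_n$, the range $\rho_n<r<\delta$ contributes $O(p_n^{-1}\log p_n+\delta)$. This proves \eqref{split}.

Let $\Lambda=\max\{1,\max_{I_{\rho_n}(x)}u_n\}$. For $r\le\rho_n$ we have $\sigma_n(I_r(x))\le\min\{C,2rp_n\Lambda^{p_n}\}$. Splitting the integral in \eqref{split} at $r=\rho_n\Lambda^{-p_n}$ gives \eqref{split2}.
\end{proof}

\section{Refined analysis}\label{sec:refined}

In this section we fix a component $\Gamma$, and we pass to subsequences without further mention.

\subsection{Scaling around boundary points}
Let $x_n\in\Gamma$ and $r_n>0$ satisfy $r_nN_n\to0$. In particular $r_n\to0$. Let $\hat\sigma_n$ and $\hat\beta_n$ be the images on $\R$ of $\sigma_n$ and $u_n\sigma_n$ under the map $x_n+r_nt\mapsto t$, where $|t|<L/(2r_n)$. By \eqref{key},
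\begin{equation}\label{growth}
\hat\sigma_n([-R,R])\le C(1+r_nN_nR).
\end{equation}
So $\hat\sigma_n$ and $\hat\beta_n$ converge vaguely to \emph{finite} measures $\hat\sigma$ and $\hat\beta$. We set
\[
\hat S(z):=\int_\R\frac{d\hat\sigma(t)}{z-t},\qquad W_n(z):=p_nu_n(\Psi(x_n+r_nz)).
\]

\begin{lemma}\label{lem:blow}
$(a)$ We have
\begin{equation}\label{ric2}
\hat S(z)^2=2\pi\int_\R\frac{d\hat\beta(t)}{(z-t)^2}\quad\text{in }\R^2_+,\qquad\hat\sigma(\R)^2=2\pi\hat\beta(\R).
\end{equation}
$(b)$ Suppose that $r_n\le2\rho_n$, and that the functions $r_n/\mu_n(x_n+r_nt)$ are locally uniformly bounded on an open set $\mathcal O\subset\R$. Then $(\partial_1-i\partial_2)W_n\to-\hat S/\pi$ in $C^1_{loc}(\R^2_+\cup\mathcal O)$.
\end{lemma}

\begin{proof}
$(a)$ By \eqref{key}, the functions $r_nS_n(x_n+r_nz)$ converge locally uniformly to a holomorphic function bounded by $C/\Im z$. For fixed $z$, the kernels $r_n^2k'(r_n(z-t))$ converge to $-(z-t)^{-2}$, and they are $O((1+t^2)^{-1})$. By \eqref{growth}, $\int_{|t|>R}t^{-2}d\hat\sigma_n\le C/R$. So we can pass to the limit in the integrals of these kernels against $\hat\sigma_n$ and $\hat\beta_n$.

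The limit of $r_nS_n(x_n+r_nz)$ therefore has derivative $\hat S'$. It equals $\hat S$, since both functions vanish as $\Im z\to\infty$. Now multiply \eqref{ric} by $r_n^2$. By \eqref{key}, $r_n^2Q_n(x_n+r_nz)\to0$, which gives the first identity. The second follows by multiplying by $z^2$ and letting $z\to i\infty$.

$(b)$ By \eqref{grad}, the convergence holds locally uniformly in $\R^2_+$, and $|\nabla W_n|\le C/\Im z$ on bounded sets. Hence $W_n-W_n(i)$ is bounded in $L^2_{loc}(\overline{\R^2_+})$. The function $W_n$ solves
\[
\Delta_nW_n=r_n^2W_n,\qquad-\partial_2W_n=F_n(W_n)\ \text{ on }\R,\qquad F_n(w):=r_np_n(w/p_n)^{p_n}.
\]
Here the coefficients of $\Delta_n$ converge smoothly to those of $\Delta$, and $r_n^2W_n\le C\rho_n^2p_n\to0$. On the real line $F_n'(W_n)=r_n/\mu_n$. So $F_n(W_n)$, $F_n'(W_n)$ and $F_n''(W_n)$ are locally bounded on $\mathcal O$. The local estimates for the Neumann problem then bound $W_n-W_n(i)$ near $\mathcal O$ successively in $C^{0,\alpha}$, $C^{1,\alpha}$ and $C^{2,\alpha}$.
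\end{proof}

We call a sequence $y_n\in\Gamma$ a \emph{bubble of height $h$} if
\[
u_n'(y_n)=0,\qquad\mu_n(y_n)\le\rho_n,\qquad u_n(y_n)\to h,\qquad w_{n,y_n}\to U\ \text{ in }C^2_{loc}(\overline{\R^2_+}).
\]
In this case $h\ge1$ and, for every $R>0$,
\begin{equation}\label{core}
\sigma_n\big(I_{R\mu_n(y_n)}(y_n)\big)\to h\int_{-R}^Re^{U(t)}dt .
\end{equation}
The only critical point of $U|_\R$ is a nondegenerate maximum. So $y_n$ is a nondegenerate maximum of $u_n|_\Gamma$, and for $n$ large it is the only critical point in $I_{R\mu_n(y_n)}(y_n)$. In particular, two bubbles with $y_n\ne y_n'$ satisfy
\begin{equation}\label{sep}
d(y_n,y_n')\big/\big(\mu_n(y_n)+\mu_n(y_n')\big)\to\infty .
\end{equation}

\begin{lemma}\label{lem:bubble}
Let $\mu_n(x_n)\le\rho_n$, and let $\ell_n\to\infty$ with $\ell_n\mu_n(x_n)\to0$. Then there is a bubble $y_n$ such that $u_n(y_n)\ge u_n(x_n)$ and $d(x_n,y_n)\le3\ell_n\mu_n(x_n)$.
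\end{lemma}

\begin{proof}
We use the doubling argument of \cite{PQS}. Start from $\xi=x_n$. As long as $I_{\ell_n\mu_n(\xi)}(\xi)$ contains a point where $\mu_n<\mu_n(\xi)/2$, move $\xi$ to that point. The process stops at some $\xi_n$ with $d(\xi_n,x_n)\le2\ell_n\mu_n(x_n)$ and $r_n:=\mu_n(\xi_n)\le\mu_n(x_n)$. Lemma \ref{lem:blow}$(b)$ applies at $\xi_n$ with $\mathcal O=\R$.

Let $h=\lim u_n(\xi_n)\geq1$. Then $w_{n,\xi_n}$ converges in $C^2_{loc}(\overline{\R^2_+})$ to a function $w$, and
\[
(\partial_1-i\partial_2)w=-\hat S/(\pi h),\qquad\hat\sigma=he^{w(t)}dt,\qquad\hat\beta=h\hat\sigma .
\]
Equation \eqref{ric2} becomes $\hat S^2=-2\pi h\hat S'$. Since $\Im\hat S<0$, we obtain $\hat S=2\pi h/(z-a+ib)$ for some real $a,b$. Here $b>0$, because $\nabla w$ is locally bounded. The density of $\hat\sigma$ is $-\frac1\pi\Im\hat S$, so
\[
w(z)=\log\frac{2b}{|z-a+ib|^2}.
\]
Let $y_n$ be the maximum point of $u_n$ on $I_{(|a|+1)r_n}(\xi_n)$. Then $y_n=\xi_n+r_n(a+o(1))$, and $\mu_n(y_n)/r_n\to e^{-w(a)}=b/2$. Since $w(a+bz/2)-w(a)=U(z)$, the sequence $y_n$ is the required bubble.
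\end{proof}

\begin{lemma}\label{lem:iso}
Let $y_n$ be a bubble of height $h$. Let $r_n/\mu_n(y_n)\to\infty$ and $r_nN_n\to0$. Then the scaling around $y_n$ at scale $r_n$ gives $\hat\sigma=2\pi h\,\delta_0$ and $\hat\beta=2\pi h^2\delta_0$.
\end{lemma}

\begin{proof}
By \eqref{core}, $\hat\sigma\ge2\pi h\delta_0$. Let
\[
\bar h:=\sup_{R>0}\,\limsup_{n\to\infty}\max_{I_{Rr_n}(y_n)}u_n\ \ge h .
\]
Then $\hat\beta\le\bar h\hat\sigma$, and \eqref{ric2} gives $\hat\sigma(\R)\le2\pi\bar h$.

Suppose that $\bar h>h$, and choose $h'\in(h,\bar h)$ with $h+h'>\bar h$. There are points $x_n$ with $d(x_n,y_n)=O(r_n)$ and $u_n(x_n)\ge h'$. They satisfy $\mu_n(x_n)\le\mu_n(y_n)$. Lemma \ref{lem:bubble} with $\ell_n=r_n/\mu_n(y_n)$ gives a second bubble, of height at least $h'$, at distance $O(r_n)$ from $y_n$. By \eqref{core} and \eqref{sep}, $\hat\sigma(\R)\ge2\pi(h+h')>2\pi\bar h$. This is a contradiction.

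So $\bar h=h$ and $\hat\sigma=2\pi h\delta_0$. The formula for $\hat\beta$ follows from $\hat\beta\le h\hat\sigma$ and \eqref{ric2}.
\end{proof}

\begin{proposition}\label{prop:bubble}
Let $y_n\to y$ be a bubble of height $h$.
\begin{itemize}
\item[$(a)$] There is no bubble $y_n'\ne y_n$ with $N_nd(y_n,y_n')\to0$.
\item[$(b)$] For $n$ large, $y_n$ is the only critical point of $u_n|_\Gamma$ in $I_{2\rho_n}(y_n)$.
\item[$(c)$] If $h>1$, then $h(1-2\log h)=u_\infty(y)$. Hence $u_\infty(y)<1$ and $h=\Theta(u_\infty(y))$.
\end{itemize}
\end{proposition}

\begin{proof}
$(a)$ Otherwise take $r_n=d(y_n,y_n')$. By \eqref{core} and \eqref{sep}, $\hat\sigma$ has an atom at $1$ or $-1$. This contradicts Lemma \ref{lem:iso}.

$(b)$ Suppose there is another critical point at distance $r_n\le2\rho_n$. Then $r_n/\mu_n(y_n)\to\infty$. We claim that $r_n/\mu_n(y_n+r_nt)$ is locally bounded on $\mathcal O=\R\setminus\{0\}$. If not, there are points $x_n$ with $d(x_n,y_n)$ comparable to $r_n$ and $\mu_n(x_n)/r_n\to0$. Lemma \ref{lem:bubble} with $\ell_n=(r_n/\mu_n(x_n))^{1/2}$ then gives a bubble at distance $o(r_n)$ from $x_n$. This contradicts $(a)$, since $N_n\rho_n\to0$.

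By Lemmas \ref{lem:blow}$(b)$ and \ref{lem:iso}, we now have $\partial_1W_n(\pm1)\to\mp2h\ne0$. So there is no critical point at distance $r_n$.

$(c)$ Write $\mu_n=\mu_n(y_n)$. Then $p_n^{-1}\log(\rho_n/\mu_n)\to\log h>0$. Fix $R$ and apply \eqref{split} at $y_n$. The range $r\le R\mu_n$ contributes $O(R/p_n)$. For $R\mu_n\le r\le\rho_n$, \eqref{core} and Lemma \ref{lem:iso} with $r_n=\rho_n$ give
\[
h\int_{-R}^Re^{U}dt-o(1)\le\sigma_n(I_r(y_n))\le2\pi h+o(1).
\]
Letting $n\to\infty$ and then $R\to\infty$, we find $h=u_\infty(y)+2h\log h$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Statement $(ii)$ was proved in Section \ref{sec:apriori}.

\emph{STEP 1. Proof of $(iii)$.} Suppose that $\max_\Gamma u_\infty=1$. Then $u_\infty\equiv1$ on $\Gamma$ by Lemma \ref{lem:stat}. If $\limsup\max_\Gamma u_n>1$, Lemma \ref{lem:bubble} with $\ell_n=p_n$ gives a bubble of height larger than $1$. This contradicts Proposition \ref{prop:bubble}$(c)$. So \eqref{split2} shows that $u_n\to1$ uniformly on $\Gamma$.

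\emph{STEP 2. Proof of $(iv)$.} Fix $\lambda'$ with $\max_\Gamma u_\infty<\lambda'<1$, and let $x_n\in\Gamma$ satisfy $u_n(x_n)\ge\lambda'$. By \eqref{split2}, the arc $I_{\rho_n}(x_n)$ contains a point where $u_n\ge1+c$. At that point $\mu_n$ is exponentially small. Lemma \ref{lem:bubble} with $\ell_n=p_n$ gives a bubble $y_n\in I_{2\rho_n}(x_n)$ of height larger than $1$. If $x_n$ is a critical point of $u_n|_\Gamma$, then $x_n=y_n$ by Proposition \ref{prop:bubble}$(b)$.

This holds for every choice of $x_n$ along every subsequence. Consequently, for $n$ large:
\begin{itemize}
\item the critical points of $u_n|_\Gamma$ with $u_n\ge\lambda'$ are exactly the peaks, and they are nondegenerate;
\item $u_n<\lambda'$ outside the arcs $I_{2\rho_n}(y)$, $y\in\mathcal P_n$;
\item every sequence of peaks has a subsequence which is a bubble of height larger than $1$.
\end{itemize}
The last property and Proposition \ref{prop:bubble}$(a),(c)$ give the uniform statements on distances, heights and profiles. In particular the arcs $I_{2\rho_n}(y)$ are disjoint. Lemma \ref{lem:iso} with $r_n=\rho_n$ gives, uniformly for $y\in\mathcal P_n$,
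\[
\int_{I_{2\rho_n}(y)}u_n^j\,d\sigma_n=2\pi u_n(y)^{1+j}+o(1),\qquad j=0,1.
\]
The rest of $\Gamma$ has $\sigma_n$-measure at most $Lp_n(\lambda')^{p_n}\to0$. This proves \eqref{quant}.

\emph{STEP 3. Proof of $(i)$.} We may assume that $\|u_n\|_\infty\to M$. Lemma \ref{lem:rough} gives $M\ge1$. If $M>1$, the maximum point of $u_n$ is a peak on a component covered by $(iv)$. So $M=\Theta(u_\infty(y))\le\sqrt e$ for some $y\in\pO$. If $M=1$, then $u_n\to u_\infty$ uniformly on $\pO$ by \eqref{split2}, and $\max u_\infty=1$.

Recall that either $u_\infty\equiv0$ or $u_\infty>0$ on $\overline\Omega$. Hence $M=\sqrt e$ if and only if $u_\infty\equiv0$, that is, if and only if $\int_{\pO}u_n^{p_n}\to0$. This is equivalent to $E(u_n)\to0$, by Lemma \ref{lem:rough} and H\"older's inequality. \qed

\medskip
Corollary \ref{cor} is the case $u_\infty\equiv0$, in which $m_n\ge1$ by $(i)$.

\subsection{The proof of Theorem \ref{thm:explicit}}
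By \eqref{outer}, $\sigma_n(\Sigma)\to0$. So in Lemma \ref{lem:stat} we have $\partial_\nu v=0$ on $\Sigma$, and the set of maximum points must be $\Gamma_0$. As $\omega$ has mass one,
\begin{equation}\label{equi}
v=\varphi/\kappa,\qquad\omega=\kappa^{-1}\partial_\nu\varphi\,ds .
\end{equation}
It follows that $u_\infty=\lambda\varphi$ for some $\lambda\in[0,1]$, and that $\int_{\pO}u_n^{p_n}\to\lambda\kappa$.

If $M=1$, then \eqref{split2} and the maximum principle show that $u_n\to u_\infty$ uniformly. Hence $\lambda=1$ and $E(u_n)\to\kappa$.

If $M>1$, then $\lambda<1$ by Step 1 above. All the peaks lie on $\Gamma_0$ and have height $\Theta(\lambda)+o(1)$. So $M=\Theta(\lambda)$, that is, $\lambda=M(1-2\log M)$. By \eqref{quant},
\[
N_n=(2\pi M+o(1))m_n,\qquad p_nE(u_n)=(2\pi M^2+o(1))m_n .
\]
Since $N_n/p_n\to\lambda\kappa$, we obtain
\begin{equation}\label{count}
2\pi m_n/p_n\to\kappa(1-2\log M).
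\end{equation}
This gives $(i)$ and $(ii)$. If $m_n\to\infty$, then $N_n\to\infty$, and $(iii)$ follows from \eqref{quant} and \eqref{equi}. \qed

\section{Existence in the whole range}\label{sec:exist}

The idea is the following. If an interval of energies contained no solution, the solutions below it would have total degree $-1$. These solutions are characterized by a bound on their number of peaks. That bound persists while $\Omega$ is deformed into a disc, where rotation invariance forces the degree to vanish.

We write $\operatorname{ind}$ for the Leray--Schauder fixed point index, and we use its homotopy and commutativity properties \cite{GD}. We also use the Poincar\'e--Hopf formula \cite[Chapter II]{Ch} in the following form. Let $J$ be a $C^2$ functional on a Hilbert space that satisfies the Palais--Smale condition, with $\nabla J=\mathrm{Id}-T$ and $T$ compact. Let $\alpha<\beta$ be regular values. Then the index of the set of critical points with $\alpha<J<\beta$ equals the Euler characteristic of the pair $(\{J\le\beta\},\{J\le\alpha\})$.

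\subsection{A truncated functional}
By the maximum principle and the Hopf lemma, $\varphi<1$ on $\Sigma$. Fix $\max_\Sigma\varphi<\lambda_0<\lambda_1<1$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,\lambda_0]$ and $\chi=0$ on $[\lambda_1,\infty)$. Set $g_p(t):=\chi(t)t_+^p$, and define on $H^1(\Omega)$
\[
J_0(u):=\frac12\|u\|_{H^1}^2-\frac1{p+1}\int_{\Gamma_0}u_+^{p+1}ds,\qquad
J(u):=J_0(u)-\int_\Sigma\int_0^ug_p(t)\,dt\,ds .
\]
Then $|J-J_0|\le C\lambda_1^p$. The functional $J$ is $C^2$ and satisfies the Palais--Smale condition, and $\nabla J=\mathrm{Id}-T_0$ with $T_0$ compact. If $\Omega$ is simply connected, then $J=J_0$.

\begin{lemma}\label{lem:true}
For $p$ large, every nonzero critical point $u$ of $J$ satisfies $u\le\lambda_0$ on $\Sigma$. Hence it solves \eqref{P}, and $J(u)=(\frac12-\frac1{p+1})E(u)$.
\end{lemma}

\begin{proof}
The function $u$ is positive, and $\int_{\Gamma_0}u^p\le C$ by (G2), as in Lemma \ref{lem:rough}. Let $P(x,y)$, $y\in\Gamma_0$, be the Poisson kernel of $-\Delta+1$ with Dirichlet data on $\Gamma_0$ and zero Neumann data on $\Sigma$. For $x\in\Sigma$ we have $0\le P\le C$ and $\int_{\Gamma_0}P(x,y)\,dy=\varphi(x)$. By H\"older's inequality,
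\[
u(x)\le\int_{\Gamma_0}P(x,y)u(y)\,dy+C\lambda_1^p\le C^{1/p}\varphi(x)^{1-1/p}+C\lambda_1^p<\lambda_0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:contract}
Fix real numbers $\alpha<\alpha'$. For $p$ large, the inclusion $\{J\le\alpha\}\subset\{J\le\alpha'\}$ is homotopic to a constant. If moreover $[\alpha,\alpha']$ contains no critical value, then $\{J\le\alpha\}$ is contractible.
\end{lemma}

\begin{proof}
Since $J-J_0\to0$ uniformly, it is enough to prove the first statement for $J_0$. Fix $x_0\in\Gamma_0$ and set
\[
B(x):=\min\Big\{2,\frac4p\log^+\frac1{|x-x_0|}\Big\}.
\]
Then $\|B\|_{H^1}^2=O(1/p)$, while $\int_{\Gamma_0}B^{p+1}\ge2^{p+1}e^{-p/2}\to\infty$.

First deform $u$ linearly to $u_+$, which does not increase $J_0$. Then follow the path $\max\{u_+,tB\}$, $0\le t\le1$, which increases $J_0$ by at most $\frac12\|B\|_{H^1}^2$. We reach a function $v\ge B$ with $J_0(v)\le\alpha'$. For $p$ large,
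\[
\frac d{dt}\Big|_{t=1}J_0(tv)=2J_0(v)-\frac{p-1}{p+1}\int_{\Gamma_0}v^{p+1}<0 .
\]
So $J_0(tv)$ decreases to $-\infty$ for $t\ge1$, and we can push $v$ along its ray into $\{J_0\le-|\alpha|-1\}$. This sublevel is a radial retract of the cone $\{u:u_+\not\equiv0\text{ on }\Gamma_0\}$. The cone is contractible: move $u$ linearly to $u_+$, and then to the constant $1$. Hence the sublevel is contractible, which proves the first statement.

If $[\alpha,\alpha']$ contains no critical value, the inclusion is also a homotopy equivalence. This proves the second statement.
\end{proof}

\subsection{Deformation to a disc}
Let $D$ be the simply connected domain bounded by $\Gamma_0$. We define compact maps $T_\tau$, $\tau\in[0,2]$, in two stages.

\emph{Filling the holes.} For $u\in H^1(\Omega)$, let $\tilde u$ solve $\Delta\tilde u=\tilde u$ in $D\setminus\overline\Omega$ with $\tilde u=u$ on $\Sigma$. For $\tau\in[0,1]$ consider the equivalent scalar products
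\[
\langle u,\psi\rangle_\tau:=\langle u,\psi\rangle_{H^1(\Omega)}+\tau\langle\tilde u,\tilde\psi\rangle_{H^1(D\setminus\overline\Omega)} ,
\]
and define $T_\tau$ on $H^1(\Omega)$ by
\[
\langle T_\tau u,\psi\rangle_\tau=\int_{\Gamma_0}u_+^p\psi\,ds+(1-\tau)\int_\Sigma g_p(u)\psi\,ds .
\]
Let $\kappa_\tau:=\min\{\langle v,v\rangle_\tau:v=1\text{ on }\Gamma_0\}$. Then $\kappa_\tau\ge\kappa_0=\kappa$. The fixed points of $T_1$ are the restrictions to $\Omega$ of $0$ and of the solutions of \eqref{P} in $D$. By commutativity, their indices may be computed in $H^1(D)$.

\emph{Rounding the domain.} Assume $0\in D$. Let $\Phi$ be a conformal map from the unit disc $\D$ onto $D$ with $\Phi(0)=0$. It is a smooth diffeomorphism of the closures. For $\tau\in[1,2]$ let
\[
\Phi_\tau(z):=R(\tau)\,\frac{\Phi((2-\tau)z)}{2-\tau},\qquad\Phi_2(z):=R(2)\Phi'(0)z,\qquad D_\tau:=\Phi_\tau(\D).
\]
The capacity of a dilated domain $RD'$ is $\min\{\int_{D'}|\nabla v|^2+R^2v^2:v=1\text{ on }\partial D'\}$. It increases continuously from $0$ to $\infty$ with $R$. So we can choose $R(\tau)$ continuously, with $R(1)=1$, such that $D_\tau$ has capacity $\kappa_\tau:=\kappa_1$. For $u\in H^1(\D)$, let $T_\tau u=v$ be the solution of
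\[
\Delta v=|\Phi_\tau'|^2v\ \text{ in }\D,\qquad\partial_\nu v=|\Phi'_\tau|u_+^p\ \text{ on }\partial\D .
\]
The nonzero fixed points are the pullbacks of the solutions of \eqref{P} in $D_\tau$. We regard them as functions on $D_\tau$, and we still write $\Gamma_0$ for $\partial D_\tau$.

In both stages we set $M(u):=\max_{\Gamma_0}u$, and we let $m(u)$ be the number of local maxima of $u|_{\Gamma_0}$ with value larger than $1$.

\begin{lemma}\label{lem:unif}
Fix $M_0>1$. For $p$ large, and uniformly in $\tau\in[0,2]$, the fixed points $u$ of $T_\tau$ with $M(u)\ge M_0$ are bounded in $H^1$ and satisfy
\begin{equation}\label{count2}
2\pi m(u)/p=\kappa_\tau\big(1-2\log M(u)\big)+o(1).
\end{equation}
Moreover, every critical point of $u|_{\Gamma_0}$ with $u\ge1$ is a nondegenerate maximum with $u>1$.
\end{lemma}

\begin{proof}
It suffices to consider sequences $p_n\to\infty$, $\tau_n\to\tau$, with fixed points $u_n$. In a collar of $\Gamma_0$ of fixed width, $u_n$ solves $\Delta u_n=u_n$, with $\partial_\nu u_n=u_n^{p_n}$ on $\Gamma_0$. In this collar
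\[
u_n=G_{\tau_n}\big[u_n^{p_n}ds|_{\Gamma_0}\big]+e_n,\qquad e_n\ge0,\qquad\|e_n\|_{C^2}\le C\lambda_1^{p_n}.
\]
Here $G_\tau$ is the Green function of the linear problem, and $e_n$ is the contribution of $\Sigma$. By the Appendix, $G_\tau$ satisfies (G1) in the collar, with regular part continuous in $\tau$. It satisfies (G2) on $\Gamma_0\times\Gamma_0$ uniformly in $\tau$, and its potentials attain their maximum on $\Gamma_0$.

These are the only properties of the linear problem that Sections \ref{sec:apriori} and \ref{sec:refined} use on the component $\Gamma_0$. Indeed, Lemma \ref{lem:rough} holds with uniform constants. Since $N_n\ge c$, the term $p_ne_n$ can be included in $V$ in \eqref{rep} and in the error of \eqref{grad}. So Proposition \ref{prop:key} holds with uniform constants. Continuity in $\tau$ allows the passages to the limit in Lemmas \ref{lem:stat} and \ref{lem:split}. The lemmas of Section \ref{sec:refined} use only these results and the equation in the collar.

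The potential $v$ of Lemma \ref{lem:stat} is again constant on $\Gamma_0$, so it is a multiple of the minimizer that defines $\kappa_\tau$. Therefore \eqref{count} holds with $\kappa_\tau$ in place of $\kappa$. The statement on critical points is contained in Step 2 of the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:exist}}
The function $f(M):=\kappa M^2(1-2\log M)$ decreases strictly from $\kappa$ to $0$ on $[1,\sqrt e]$. By Lemma \ref{lem:true} and Theorem \ref{thm:explicit}, the nonzero critical points of $J$ satisfy, uniformly,
\begin{equation}\label{EM}
E(u)=f(M(u))+o(1),\qquad M(u)=\|u\|_\infty .
\end{equation}
It is therefore enough to prove the following claim: \emph{if $0<a<b<\kappa$, then for all large $p$ the functional $J$ has a nonzero critical point with $E(u)\in[a,b]$.} Indeed, we can then choose $u_p$ with $E(u_p)\to f(M)$, and the number of peaks is given by \eqref{count}.

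Suppose that the claim fails for some arbitrarily large $p$. Let $\mathcal K$ be the set of nonzero critical points with $E<a$.

\emph{STEP 1. We show that $\operatorname{ind}(T_0,\mathcal K)=-1$.} Fix $a/2<\beta<\beta'<b/2$. By Lemma \ref{lem:true}, for $p$ large there is no critical value in $[\beta,\beta']$ or in $[-2,-1]$. By Lemma \ref{lem:contract}, both $\{J\le\beta\}$ and $\{J\le-2\}$ are contractible. The Poincar\'e--Hopf formula gives $\operatorname{ind}(T_0,\mathcal K\cup\{0\})=0$. The origin has index $1$, since $T_0'(0)=0$.

\emph{STEP 2. We continue $\mathcal K$ to the disc.} Choose $M_0>1$ and $M_*$ with $f(M_0)>b>f(M_*)>a$. In each of the two stages let
\[
Z:=\big\{(\tau,u):\ u=T_\tau u,\ \ M(u)\ge M_0,\ \ 2\pi m(u)\le\kappa(1-2\log M_*)\,p\big\},
\]
and let $Z_\tau$ be its slices. By \eqref{count2} and $\kappa_\tau\ge\kappa$, the elements of $Z$ satisfy $M(u)\ge M_*-o(1)>M_0$.

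By elliptic regularity, $u|_{\Gamma_0}\in C^2$ depends continuously on the fixed point $(\tau,u)$. So Lemma \ref{lem:unif} shows that $m$ is locally constant on the set of fixed points with $M(u)\ge M_0$. Hence $Z$ is open and closed in the set of all fixed points. It is also bounded, and therefore compact. By homotopy invariance, $\operatorname{ind}(T_\tau,Z_\tau)$ does not depend on $\tau$.

We check that $Z_0=\mathcal K$. If $u\in Z_0$, then $E(u)\le f(M_*)+o(1)<b$ by \eqref{EM}, so $E(u)<a$. If $u\in\mathcal K$, then $M(u)\ge f^{-1}(a)-o(1)$. Since $f^{-1}(a)>M_*$, \eqref{count2} gives $u\in Z_0$. We conclude that $\operatorname{ind}(T_2,Z_2)=-1$.

\emph{STEP 3. We show that $\operatorname{ind}(T_2,Z_2)=0$.} The function $|\Phi_2'|$ is constant. So $\mathrm{Id}-T_2$ is the gradient of a rotation invariant functional, with respect to the rotation invariant product $\langle u,v\rangle=\int_\D(\nabla u\cdot\nabla v+|\Phi_2'|^2uv)$. Consequently
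\begin{equation}\label{noether}
\langle u-T_2u,\partial_\theta u\rangle=0\qquad\text{for all }u\in C^2(\overline\D).
\end{equation}
Each element of the compact set $Z_2$ has a nondegenerate maximum on $\partial\D$, so it is not radial. Let $\Pi$ be the orthogonal projection onto the polynomials of degree at most $j$. It commutes with $\partial_\theta$. For $j$ large we have $\partial_\theta\Pi u\ne0$ on a bounded open neighborhood $\mathcal N$ of $Z_2$. We may assume that $\overline{\mathcal N}$ contains no other fixed point.

Let $\varepsilon\ne0$, and suppose that $u\in\mathcal N$ solves $u-T_2u=\varepsilon\,\partial_\theta\Pi u$. Then $u\in C^2(\overline\D)$ by elliptic regularity, and \eqref{noether} gives $\varepsilon\|\partial_\theta\Pi u\|^2=0$. This is impossible. So arbitrarily small compact perturbations of $T_2$ have no fixed point in $\mathcal N$, and the index is zero.

Steps 2 and 3 contradict each other. This proves the claim and the theorem. \qed

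\appendix
\section{The Green functions}

For $y\in\pO$, the regular part $H(\cdot,y)$ solves
\[
-\Delta H+H=\frac1\pi\log|x-y|\ \text{ in }\Omega,\qquad\partial_\nu H=\frac{(x-y)\cdot\nu(x)}{\pi|x-y|^2}\ \text{ on }\pO .
\]
The first datum depends continuously on $y$ in $L^4(\Omega)$, and the second is smooth on $\pO\times\pO$. So $y\mapsto H(\cdot,y)$ is continuous with values in $W^{2,4}(\Omega)\subset C^{1,1/2}(\overline\Omega)$, which is (G1). The weak maximum principle gives $G\ge0$. The strong maximum principle and the Hopf lemma give $G>0$, and (G2) follows by compactness. See also the Appendix of \cite{DFI}.

For the domains $D_\tau$, $\tau\in[1,2]$, the maps $\Phi_\tau$ depend continuously on $\tau$ in every $C^j(\overline\D)$. After pulling back to $\D$, the same argument gives (G1) and (G2), with continuity in $(\tau,y)$.

For $\tau\in[0,1]$ and $y\in\Gamma_0$ we have $G_\tau(\cdot,y)=G(\cdot,y)+\Xi$, where $\Xi\in H^1(\Omega)$ is defined by
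\[
\langle\Xi,\psi\rangle_\tau=-\tau\,\big\langle\widetilde{G(\cdot,y)},\tilde\psi\big\rangle_{H^1(D\setminus\overline\Omega)}\qquad\text{for all }\psi\in H^1(\Omega).
\]
The right-hand side involves only the trace of $G(\cdot,y)$ on $\Sigma$. So $\Xi$ is continuous in $(\tau,y)$ with values in $H^1(\Omega)$. Since $\Delta\Xi=\Xi$ in $\Omega$ and $\partial_\nu\Xi=0$ on $\Gamma_0$, it is also continuous with values in $C^2$ of a closed collar of $\Gamma_0$. This gives (G1) in the collar.

For $\tau\in(0,1]$, the linear problem is the Neumann problem in $D$ for $-\operatorname{div}(a\nabla v)+av$, with $a=1$ in $\Omega$ and $a=\tau$ in the holes. By the weak maximum principle, nonnegative data give nonnegative solutions, and solutions with nonnegative data supported on $\Gamma_0$ attain their maximum on $\Gamma_0$. The strong maximum principle and the Hopf lemma in the collar give $G_\tau>0$ on $\Gamma_0\times\Gamma_0$. By compactness the lower bound is uniform in $\tau\in[0,1]$.

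\end{document}
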